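\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The Throughput of Wireless Networks With Random Connections
for Every Fading Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many transmissions can succeed at once in a wireless
network with independent, identically distributed channel gains, on-off
transmitters and single-user receivers. For gains of finite variance, Cui,
Haimovich, Somekh, Poor and Shamai gave the upper bounds $O(n^{1/3})$ for
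one hop and $O(n^{1/2})$ for two hops. We prove the following.
\begin{enumerate}
\item For every gain distribution, every SINR threshold and every number of
relays, the optimal throughput is within absolute constant factors of one
explicit quantity. No moment or regularity condition is needed.
\item The same quantity is asymptotically exact whenever the interference
obeys a law of large numbers, and so for every fixed distribution of finite
mean. This hypothesis cannot be omitted.
\item Over distributions with mean $\mu$ and variance at most $\sigma^2$,
the best single-hop throughput at threshold $\beta$ is asymptotic to
$(\sigma^2n/\beta^2\mu^2)^{1/3}$ links, and no fixed distribution attains
this order. With $r$ relays, the best two-hop throughput has order
$\min\{n,r,(nr)^{1/3}\}$. In particular, $n^{1/2}$ can be exceeded if relays
may be idle.
\end{enumerate}
\end{abstract}

\section{Introduction}

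\IEEEPARstart{S}{uppose} that $n$ sources share a wireless medium and that
each has data for its own destination. The data may be sent directly, or
through one or more layers of relays. A transmission succeeds if its
signal-to-interference-plus-noise ratio (SINR) reaches a threshold $\beta$.
When the channel gains are drawn independently from a distribution $F$, two
questions arise.
\begin{enumerate}
\item For a given $F$, how many transmissions can succeed simultaneously?
\item How large can this number be if only the mean and variance of $F$ are
prescribed, and how much do relays add?
\end{enumerate}
This paper answers both.

\subsection{Background and Motivation}

The random connection model was introduced by Gowaikar, Hochwald and Hassibi
\cite{GHH} as an alternative to the geometric model of Gupta and Kumar
\cite{GK}. Under Rayleigh fading, the throughput has order $\log n$ with one
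hop \cite{EMK} and with two hops \cite{CHSP}.

Cui, Haimovich, Somekh, Poor and Shamai \cite{CHSPS} considered all
distributions of finite mean and variance, including those that vary with
$n$. Their main theorem bounds the throughput of a scheduler that knows every
gain by $O(n^{1/3})$ for one hop and by $O(n^{1/2})$ for two or more hops.
As the Rayleigh case shows, these bounds can be very far from the truth for
a given $F$. The authors left individual distributions to separate analysis
\cite[Remark~1]{CHSPS}, and asked whether $n^{1/3}$ is achievable.

Shariatpanahi, Khalaj, Alishahi and Shah-Mansouri achieved $n^{1/3-\delta}$
for every $\delta>0$ with Pareto gains \cite{SKAS1}. In \cite{SKAS2} they
obtained a single-hop lower bound for a family of distributions satisfying
von Mises and tail conditions, and proved it order-optimal for Nakagami
fading. Halld\'orsson and Tonoyan \cite{HT} determined the order of the
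optimum for co-located links, which is the single-hop setting, under a
smoothness condition on the distribution. Our aim is a result that requires
no such conditions, covers relays, and gives the leading constant.

\subsection{Main Results}

We use the model of \cite{CHSPS}, described in Section~\ref{sec:model}. A
\emph{direct hop} joins the $n$ sources to their own destinations, and for
it we put $(u,v)=(n,1)$. In a \emph{relay hop}, any of $a$ transmitters may
be paired with any of $b$ receivers, and we put $u=\min\{a,b\}$ and
$v=\max\{a,b\}$. In both cases there are $N=uv$ possible links. Let $T$ be
the largest number of links that can succeed together.

Let $\gamma,\gamma_1,\gamma_2,\ldots$ be independent with distribution $F$,
let $S_k=\gamma_1+\cdots+\gamma_k$, and let $\eta>0$ be the ratio of noise
power to transmit power. Define
\begin{equation}\label{eq:def}
p_m=\Pr\bigl[\gamma\ge\beta(\eta+S_{m-1})\bigr],\qquad
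\Phi(p)=u\bigl(1-(1-p)^v\bigr),\qquad
\mm=\max_{m=1,2,\ldots}\min\{m,\Phi(p_m)\}.
\end{equation}
Thus $p_m$ is the success probability of one link among $m$ links chosen
without looking at the gains. For a direct hop, $\mm$ is the point at which
$np_m$ crosses $m$.

\begin{theorem}[Main Result]
For every $F$, $\beta$ and $\eta$, and for every direct or relay hop,
$\EE T$ is within absolute constant factors of $\mm$.
\end{theorem}

\begin{theorem}
If $\beta$ is fixed, $\mm\to\infty$, and $S_{\lfloor\mm\rfloor}$ obeys a weak
law of large numbers, then $T/\mm\to1$ in mean square.
\end{theorem}

The second theorem applies to the whole class studied in \cite{CHSPS}, and
also to every fixed $F$ of finite mean. Proposition~\ref{prop:counter} shows
that its conclusion is false for general $F$. Optimizing over $F$ gives the
sharp form of the bounds in \cite{CHSPS}.

\begin{theorem}
Let $\kappa=\sigma^2/(\beta\mu)^2$. As $u\to\infty$, the supremum of $\EE T$
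over distributions with mean $\mu$ and variance at most $\sigma^2$ is
asymptotic to the solution of $m=\Phi(\kappa/m^2)$. For a direct hop this is
$(\kappa n)^{1/3}$. Every fixed distribution in the class has
$\EE T=o(N^{1/3})$.
\end{theorem}

With $n$ relays, the best two-hop throughput therefore has order $n^{2/3}$.
The proof of the $O(n^{1/2})$ bound in \cite{CHSPS} counts only schedules
that use every deployed relay. It is correct for those schedules, but the
bound does not extend to schedules that leave most relays idle; see
Remark~\ref{rem:relays}.

The quantity $T$ is the optimum under global channel knowledge, as in the
main theorem of \cite{CHSPS}. A scheme using only receiver channel knowledge
and index feedback attains the supremum in Theorem~3. It also attains
$(1-o(1))\mm$ for every fixed $F$ of finite mean for which
$\mm/\log N\to\infty$.

\subsection{Related Work}

Our upper bounds start from the first-moment count of \cite{CHSPS}, which
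appears for Rayleigh fading in \cite{EK,CHSP}. The threshold scheme of
Section~\ref{sec:exact} is a version of the schemes in
\cite{EMK,CHSP,SKAS2}. Ebrahimi and Khandani \cite{EK} improved on such
schemes under Rayleigh fading by also requiring every cross gain to lie below
a second threshold. We likewise select for small cross gains, but use an
exponential change of measure, as in Cram\'er's theorem, in place of the
second threshold.

Combining a weak second-moment estimate with a concentration inequality is
an idea of Frieze \cite{Frieze}. It was applied to induced matchings in
\cite{CDKS}. We use the concentration inequality of Boucheron, Lugosi and
Massart \cite{BLM}. The main additional ingredient is a second-moment
estimate that holds uniformly in $F$ and in the dimensions of the hop
(Lemma~\ref{lem:plant}).

\subsection{Organization of the Paper}

Section~\ref{sec:model} fixes the model and notation.
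Sections~\ref{sec:order}, \ref{sec:exact} and \ref{sec:variance} give the
precise statements and proofs of Theorems~1, 2 and 3.
Section~\ref{sec:conclusion} lists what remains open. Auxiliary estimates are
proved in the appendices.

\section{System Model}\label{sec:model}

In each hop, the power gains $\gamma_{i,j}$ from transmitter $i$ to receiver
$j$ are independent with distribution $F$ on $[0,\infty)$. The distribution
may depend on the size of the network. The links of a direct hop are the $n$
pairs $(i,i)$, and the links of a relay hop are all $ab$ pairs $(i,j)$. An
\emph{$m$-schedule} is a set $M$ of $m$ links with distinct transmitters and
distinct receivers. It is \emph{valid} if
\[
\gamma_{i,j}\ge\beta\Bigl(\eta+\sum_{(i',j')\in M,\ i'\ne i}\gamma_{i',j}\Bigr)
\qquad\text{for all }(i,j)\in M .
\]
The largest size of a valid schedule is $T$. Removing links reduces
interference, so the successful links of any schedule form a valid schedule.
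For relay hops, \cite{CHSPS} assumes $\beta\ge1$. We allow every $\beta>0$,
keeping the rule that a node handles at most one packet per slot.

Each successful link carries the rate $R_0=\log(1+\beta)$, and relays decode,
buffer and forward. As in \cite{CHSPS}, the hops are treated separately: the
throughput of an $h$-hop scheme is $R_0/h$ times the smallest value of
$\EE T$ among its hops. We omit the factor $R_0/h$. With $r$ relays per
layer, the first hop has $(a,b)=(n,r)$, the last has $(r,n)$, and any others
have $(r,r)$. It therefore suffices to study one hop.

We write
\[
Y=\gamma/\beta-\eta,\qquad q(x)=\Pr[Y\ge x],\qquad G_k(x)=\Pr[S_k\le x].
\]
Here $Y$ is the interference that a link of gain $\gamma$ can tolerate, and
$p_{k+1}=\EE G_k(Y)$. A link is \emph{$x$-strong} if its gain is at least
$\beta(\eta+x)$, which has probability $q(x)$. The \emph{small side} of a hop
is a side with $u$ nodes. Each of its nodes lies on $v$ links, so the number
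of its nodes that lie on an $x$-strong link is binomial with mean
$\Phi(q(x))$.

The function $\Phi$ is increasing, concave and $N$-Lipschitz, and
$\Phi(0)=0$. Since $(1-p)^v\le1/(1+vp)$,
\begin{equation}\label{eq:Phi}
\frac{Np}{1+vp}\le\Phi(p)\le\min\{u,Np\}.
\end{equation}
We assume $p_1>0$, as otherwise $T=\mm=0$. Then $0<\mm\le u$. Because $p_m$
is nonincreasing,
\begin{equation}\label{eq:cross}
\Phi(p_{\lceil\mm\rceil})\ge\mm,\qquad \Phi(p_m)\le\mm\quad\text{for }m>\mm .
\end{equation}
If $\mm<u$, then \eqref{eq:Phi} and \eqref{eq:cross} give
\begin{equation}\label{eq:Np}
Np_m\le\frac{\mm}{1-\mm/u}\qquad\text{for }m>\mm .
\end{equation}

\section{Throughput Scaling for Arbitrary Distributions}\label{sec:order}
\setcounter{theorem}{0}

\begin{theorem}\label{thm:order}
For every distribution $F$ on $[0,\infty)$, all $\beta,\eta>0$, and every
direct or relay hop,
\[
\frac{\mm}{16000}\le\EE T\le12\,\mm,\qquad \Var T\le\EE T .
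\]
\end{theorem}

The constants have not been optimized. For the lower bound, we change the
distribution of the gains on one randomly placed schedule so that most of its
links succeed. We show that this changes the distribution of the whole network
by little in relative entropy. Concentration of $T$ then forces the original
network to contain a valid schedule of comparable size.

\subsection{Planting a Schedule}

\begin{lemma}\label{lem:conc}
For all real $\lambda$, $\log\EE e^{\lambda T}\le(e^\lambda-1)\EE T$.
Consequently $\Var T\le\EE T$.
\end{lemma}

\begin{IEEEproof}
By \cite{BLM}, the first inequality holds for any nonnegative function $T$ of
independent variables $Z_i$ for which there are functions $T_i$, not
depending on $Z_i$, with $0\le T-T_i\le1$ and $\sum_i(T-T_i)\le T$.

For a relay hop, let $Z_i$ consist of the gains from transmitter $i$. For a
direct hop, let it consist of the gains $\gamma_{i,j}$ and $\gamma_{j,i}$ with
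$j\le i$. Let $T_i$ be the largest size of a valid schedule that avoids
transmitter $i$. It does not depend on $Z_i$, and $0\le T-T_i\le1$. Moreover,
$T_i<T$ only if $i$ belongs to every optimal schedule, which holds for at most
$T$ indices. The variance bound follows by expanding at $\lambda=0$.
\end{IEEEproof}

A \emph{tilt} is a bounded nonincreasing function $f\ge0$ with
$\EE f(\gamma)=1$. Given a tilt, $\xi,\xi_1,\xi_2,\ldots$ denote independent
variables with distribution $f\,dF$.

\begin{lemma}\label{lem:plant}
Let $1\le m\le u$, $x\ge0$, $q=q(x)>0$, $\Lambda\ge1$ and $\delta>0$. Suppose
that, for some tilt $f$,
\begin{equation}\label{eq:plant}
\Pr\Bigl[\sum_{i=1}^{m-1}\xi_i>x\Bigr]\le\delta,\qquad
\Pr\Bigl[\prod_{i=1}^{m-1}f(\xi_i)>\Lambda\Bigr]\le\delta,\qquad
\frac{m\Lambda}{Nq}\le\delta .
\end{equation}
For a relay hop, suppose also that
\begin{equation}\label{eq:plant2}
m^2\Lambda/N\le\delta^2 .
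\end{equation}
Then $\EE T\ge(1-9\sqrt\delta)\,m$.
\end{lemma}

\begin{IEEEproof}
We may assume $\delta\le1/81$. We use the standard inequalities
\begin{equation}\label{eq:DV}
\EE_QH\le D(Q\|P)+\log\EE_Pe^{H},\qquad
D(Q\|P)\le\log\EE_P\bigl[(dQ/dP)^2\bigr],
\end{equation}
where $D$ is relative entropy and $H$ is bounded. Both follow from Jensen's
inequality.

\emph{The planted distribution:} Let $P$ be the distribution of the gain
matrix. An $m$-schedule $M$ spans an $m\times m$ block, whose rows are its
transmitters and whose columns are its receivers. The block has $m$
\emph{direct} entries, which are the links of $M$, and $m(m-1)$ \emph{cross}
entries. Put $g(y)=\ind(y\ge\beta(\eta+x))/q$ and
\[
W_M=\prod_{\text{direct}}g(\gamma_{i,j})\prod_{\text{cross}}f(\gamma_{i,j}),
\qquad dP_M=W_M\,dP .
\]
Under $P_M$ the gains are independent, the links of $M$ are $x$-strong, and
the cross entries are distributed as $\xi$.

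Let $A_M$ be the event that, in every row and every column of the block, the
product of $f$ over the cross entries is at most $\Lambda$. It is an
intersection of $2m$ events that are increasing in the gains. Increasing
events are positively correlated under a product measure \cite{Harris}, so
\[
\alpha:=P_M(A_M)\ge(1-\delta)^{2m}\ge e^{-4\delta m}.
\]
The number $\alpha$ does not depend on $M$. Let $Q_M=P_M(\,\cdot\mid A_M)$,
and let $Q$ be the average of $Q_M$ over all $m$-schedules.

Let $H$ count the columns of the block whose cross entries sum to more than
$x$. Under $P_M$ it is binomial with mean at most $\delta m$. By
\eqref{eq:DV},
\[
\EE_{Q_M}H\le\log(1/\alpha)+(e-1)\delta m\le6\delta m .
\]
Since $T\ge m-H$ almost surely under $Q_M$, we obtain
\begin{equation}\label{eq:EQ}
\EE_QT\ge(1-6\delta)m .
\end{equation}

\emph{Two overlapping schedules:} Suppose that $M$ and $M'$ share $J$ links,
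$K$ transmitters and $L$ receivers. We claim that
\begin{equation}\label{eq:pair}
\EE_P[W_M\ind_{A_M}W_{M'}]=\EE_{P_{M'}}[W_M\ind_{A_M}]
\le q^{-J}\Lambda^{\min\{K,L\}} .
\end{equation}
In each of the $K$ shared rows, use $A_M$ to bound the product of the factors
$f$ in $W_M$ by $\Lambda$, and then drop the indicator. The remaining factors
are independent under $P_{M'}$. Each remaining factor $f$ lies in an unshared
row and has mean $1$. A factor $g$ has mean $1/q$ if its entry is a link of
$M'$, and mean $1$ if its entry lies outside the block of $M'$. If its entry
is a cross entry of $M'$, its mean is $\EE[f(\gamma)g(\gamma)]\le1$, because
$f$ is nonincreasing and $g$ is nondecreasing. This gives the bound
$q^{-J}\Lambda^K$. The same argument with columns gives $q^{-J}\Lambda^L$ and
proves \eqref{eq:pair}.

\emph{Averaging over the overlap:} Fix $M$, choose $M'$ uniformly, and let
$\Gamma$ be the mean of the right side of \eqref{eq:pair}. Let $I_{ij}$
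indicate that $(i,j)\in M'$.

For a direct hop, $J=K=L$, and $M'$ contains $d$ given links with probability
at most $(m/n)^d$. Expanding the product,
\[
\Gamma\le\EE\prod_{(i,i)\in M}\Bigl(1+\frac{\Lambda}{q}I_{ii}\Bigr)
\le\Bigl(1+\frac{m\Lambda}{nq}\Bigr)^m\le(1+\delta)^m .
\]

For a relay hop, \eqref{eq:plant2} allows us to write
$\Lambda=\Lambda_1\Lambda_2$ with $1\le\Lambda_1\le1+\delta a/m$ and
$1\le\Lambda_2\le1+\delta b/m$. Let $U_i$ and $V_j$ indicate that $M'$ uses
transmitter $i$ and receiver $j$. Then
\[
q^{-J}\Lambda^{\min\{K,L\}}\le q^{-J}\Lambda_1^K\Lambda_2^L
\le\prod_{(i,j)\in M}\Bigl[\bigl(1+(\Lambda_1-1)U_i\bigr)
\bigl(1+(\Lambda_2-1)V_j\bigr)+\frac{\Lambda}{q}I_{ij}\Bigr].
\]
A term in the expansion of this product requires $M'$ to contain $d$ given
disjoint links, $k$ given further transmitters and $l$ given further
receivers. With $(y)_d=y(y-1)\cdots(y-d+1)$, this has probability
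\[
\frac{(m)_d}{(a)_d(b)_d}\cdot\frac{(m-d)_k}{(a-d)_k}\cdot
\frac{(m-d)_l}{(b-d)_l}
\le\Bigl(\frac{em}{N}\Bigr)^d\Bigl(\frac ma\Bigr)^k\Bigl(\frac mb\Bigr)^l ,
\]
where we used $(b)_d\ge(b!)^{d/b}\ge(b/e)^d$. Hence
$\Gamma\le((1+\delta)^2+e\delta)^m$.

In both cases $\Gamma\le e^{6\delta m}$. Since $dQ/dP$ is the average of
$W_M\ind_{A_M}/\alpha$, \eqref{eq:DV} and \eqref{eq:pair} give
$D(Q\|P)\le\log(\Gamma/\alpha^2)\le14\delta m$.

\emph{Return to the original distribution:} Apply \eqref{eq:DV} to
$\lambda T$ with $\lambda=\sqrt{20\delta}\le1$. By \eqref{eq:EQ} and
Lemma~\ref{lem:conc},
\[
\lambda(1-6\delta)m\le14\delta m+(e^\lambda-1)\EE T
\le14\delta m+\lambda(1+\lambda)\EE T .
\]
Thus $\EE T\ge m(1-\lambda)/(1+\lambda)\ge(1-9\sqrt\delta)m$.
\end{IEEEproof}

\subsection{Choice of the Signal Level and the Tilt}

The next two lemmas supply the level $x$ and the tilt $f$. They are proved in
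Appendices~\ref{app:level} and \ref{app:tilt}.

\begin{lemma}\label{lem:level}
Let $k\ge1$, $0<x_0\le\infty$ and $0<\theta<1$. If
$w=\EE[G_k(Y)\ind(Y<x_0)]>0$, then some $x\in[0,x_0)$ satisfies
$q(x)G_k(x)^\theta\ge(1-\theta)w/2$.
\end{lemma}

\begin{lemma}\label{lem:tilt}
Let $k\ge1$, $x\ge0$ and $G_k(x)=e^{-\ell}>0$.
\begin{enumerate}
\item[(a)] For all $y>0$, $k\,\EE\min\{\gamma,y\}\le2(y\ell+x)$.
\item[(b)] There is a tilt with $f\le e^{2\ell/k}$ and $\EE\xi\le2x/k$.
\item[(c)] Fix $\eps\in(0,1/4)$ and put $j=\lfloor(1-4\eps)k\rfloor$. If
$k\to\infty$ and $\ell\to\infty$, with $F$ and $x$ varying arbitrarily, there
are tilts for which
\[
\Pr\Bigl[\sum_{i=1}^j\xi_i>x\Bigr]\to0,\qquad
\Pr\Bigl[\prod_{i=1}^jf(\xi_i)>e^{(1-2\eps)\ell}\Bigr]\to0 .
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of the Scaling Law}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:order}]
The variance bound is in Lemma~\ref{lem:conc}.

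\emph{Upper bound:} If $u\le2\mm$, use $T\le u$. Otherwise \eqref{eq:Np}
gives $Np_m\le2\mm$ for $m>\mm$. There are at most $N^m/m!$ schedules of size
$m$. Each is valid with probability $p_m^m$, since different receivers see
disjoint sets of gains. Hence
\[
\Pr[T\ge m]\le(2\mm)^m/m!\qquad\text{for }m>\mm .
\]
If $\mm<1$, summing gives $\EE T\le e^{2\mm}-1\le7\mm$. If $\mm\ge1$, the
bound is at most $2^{-m}$ for $m\ge4e\mm$, so $\EE T\le4e\mm+1\le12\mm$.

\emph{Lower bound:} Since $Np_1\ge\mm$, we have
$\EE T\ge1-(1-p_1)^N\ge\mm/(1+\mm)$. We may therefore assume $\mm>801$. Put
$k=\lceil\mm\rceil-1$ and $m=\lfloor k/800\rfloor\ge\mm/1600$. It suffices to
verify the hypotheses of Lemma~\ref{lem:plant} with $\delta=1/100$, for then
$\EE T\ge m/10$.

By \eqref{eq:Phi} and \eqref{eq:cross}, $Np_{k+1}\ge k$.
Lemma~\ref{lem:level}, with $\theta=1/2$ and $x_0=\infty$, gives an $x$ such
that $q=q(x)$ and $\ell=-\log G_k(x)$ satisfy
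\begin{equation}\label{eq:Nq}
Nq\ge ke^{\ell/2}/4 .
\end{equation}
Take the tilt of Lemma~\ref{lem:tilt}(b) and $\Lambda=e^{\ell/4}$. The three
quantities in \eqref{eq:plant} are at most $2m/k$, $0$ and $4m/k$,
respectively. This settles the direct hop. For a relay hop with
$kq\le4(\ell+1)$, \eqref{eq:Nq} also gives
\[
\frac{m^2\Lambda}{N}\le16(\ell+1)e^{-\ell/4}\frac{m^2}{k^2}
\le\frac{64m^2}{k^2}\le\delta^2 .
\]

It remains to treat a relay hop with $kq>4(\ell+1)$. Here we raise the signal
level and use no tilt. Put $t=\beta(\eta+x)$. Lemma~\ref{lem:tilt}(a) with
$y=t$ gives $kqt\le2(t\ell+x)$, and hence $t\ell\le x$. Since $q>1/k$, there
is $t_1\ge t$ with
\[
\Pr[\gamma>t_1]\le1/k\le\Pr[\gamma\ge t_1].
\]
Put $x_1=t_1/\beta-\eta$. Then $x_1\ge xt_1/t$ and $q(x_1)\ge1/k$. By
Lemma~\ref{lem:tilt}(a),
\[
k\,\EE\min\{\gamma,t_1\}\le2(t_1\ell+x)\le4xt_1/t\le4x_1 .
\]
A union bound and Markov's inequality give $\Pr[S_{m-1}>x_1]\le5m/k$. Also
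$N\ge u^2\ge k^2$, so $m/(Nq(x_1))\le m/k$ and $m^2/N\le(m/k)^2$.
Lemma~\ref{lem:plant} now applies at the level $x_1$, with $f=1$ and
$\Lambda=1$.
\end{IEEEproof}

\begin{remark}\label{rem:universal}
Among $m$ signals at one receiver, at most $1+1/\beta$ can reach the SINR
threshold. By symmetry, $p_m\le(1+1/\beta)/m$. Theorem~\ref{thm:order}
therefore bounds the single-hop throughput by $12\sqrt{(1+1/\beta)n}$ for
every $F$. Example~\ref{ex:pareto} shows that the order $\sqrt n$ is attained.
\end{remark}

\section{Exact Asymptotic Throughput}\label{sec:exact}

In this section we consider a sequence of hops along which $\beta$ is fixed,
while $F$ and $\eta$ may vary.

\begin{theorem}\label{thm:exact}
Suppose that $\mm\to\infty$ and that, for some sequence of numbers $B>0$,
\begin{equation}\label{eq:LLN}
S_{\lfloor\mm\rfloor}/B\to1\qquad\text{in probability.}
\end{equation}
Then $T/\mm\to1$ in mean square.
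\end{theorem}

Condition \eqref{eq:LLN} holds with $B=\mu\mm$ if $F$ is fixed and has finite
mean $\mu$. It also holds if $F$ varies with fixed mean $\mu>0$ and bounded
variance. As shown in Appendix~\ref{app:LLN}, it implies that for all fixed
$\lambda,c>0$,
\begin{equation}\label{eq:LLN2}
S_j/B\to\lambda\ \text{ in probability whenever }j/\mm\to\lambda,
\qquad \mm\Pr[\gamma\ge cB]\to0 .
\end{equation}

\subsection{Threshold Scheme}

Choose $x\ge0$ and $0<y\le\Phi(q(x))$. Each node on the small side that has an
$x$-strong link selects its lowest-indexed such link, independently with
probability $y/\Phi(q(x))$. The transmitters of the selected links are
switched on. Receivers can identify their strong incoming links locally, so
the scheme needs only feedback of indices.

\begin{lemma}\label{lem:threshold}
Suppose that $y\to\infty$, $yq(x)\to0$, and
$G_{\lfloor(1+\eps)y\rfloor}(x)\to1$ for some fixed $\eps>0$. Then the
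successful links of the threshold scheme contain a valid schedule of expected
size $(1-o(1))y$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:threshold}.
\end{IEEEproof}

\subsection{Proof of the Asymptotic Formula}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
Since $\Var T\le12\mm$, it suffices to prove $\EE T\sim\mm$. Fix
$\eps\in(0,1/4)$.

\emph{Upper bound:} Put $k=\lfloor\mm\rfloor$, $p=p_{k+1}$,
$m=\lceil(1+2\eps)\mm\rceil$ and $x=(1+\eps)B$. We show that
$\Pr[T\ge m]\to0$. We may assume $m\le u$, so that $Np\le(1+1/(2\eps))\mm$ by
\eqref{eq:Np}. By \eqref{eq:LLN2}, $G_k(x)\to1$ and $G_{m-1}(x)\to0$.

We have $p\ge q(x)G_k(x)$. Concavity and \eqref{eq:cross} give
$\Phi(q(x))\le\Phi(p)/G_k(x)\le(1+o(1))\mm$. With probability tending to one,
therefore, no schedule contains more than $(1+\eps)\mm$ links that are
$x$-strong. On this event every $m$-schedule has at least $\eps\mm$ other
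links, which we call weak.

Finner's inequality \cite{Finner} states that if nonnegative functions $h_i$
depend on independent variables, and each variable occurs in at most $j$ of
them, then $\EE\prod_ih_i\le\prod_i(\EE h_i^j)^{1/j}$. Applied to the $j+1$
functions $\ind(S_{j+1}-\gamma_i\le y)$, it gives
$G_{j+1}(y)\le G_j(y)^{(j+1)/j}$. Thus $G_j(y)^{1/j}$ is nonincreasing in $j$.
For $y<x$ it follows that
\[
G_{m-1}(y)\le\omega\,G_k(y),\qquad\text{where }
\omega=G_{m-1}(x)^{1-k/(m-1)}\to0 .
\]
A given link of an $m$-schedule is therefore both weak and successful with
probability at most $\omega p$. It is successful with probability at most $p$.
The expected number of valid $m$-schedules with at least $\eps\mm$ weak links
is at most
\[
\frac{N^m}{m!}\,2^mp^m\omega^{\eps\mm}\le e^{2Np}\omega^{\eps\mm}\to0 .
\]
Hence $\Pr[T\ge m]\to0$. With the variance bound, this gives
$\EE T\le(1+2\eps+o(1))\mm$.

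\emph{Lower bound:} Now put $k=\lceil\mm\rceil-1$, $x_0=(1-\eps)B$ and
$w=\EE[G_k(Y)\ind(Y<x_0)]$. Since $p_{k+1}\le q(x_0)+w$, \eqref{eq:cross}
gives
\[
\mm\le\Phi(q(x_0))+Nw .
\]
By passing to subsequences, we may assume that one of the following cases
holds throughout.

\emph{Case 1: $Nw\le\eps\mm$.} Then $\Phi(q(x_0))\ge(1-\eps)\mm$. Use the
threshold scheme at the level $x_0$ with $y=(1-2\eps)\mm$. The hypotheses of
Lemma~\ref{lem:threshold} follow from \eqref{eq:LLN2}, because
$q(x_0)\le\Pr[\gamma\ge\beta x_0]$ and $(1+\eps)(1-2\eps)<1-\eps$. Hence
$\EE T\ge(1-2\eps-o(1))\mm$.

\emph{Case 2: $Nw>\eps\mm$.} Lemma~\ref{lem:level} with $\theta=1-\eps$ gives
$x<x_0$ such that $q=q(x)$ and $\ell=-\log G_k(x)$ satisfy
\[
Nq\ge\tfrac12\eps^2\,\mm\,e^{(1-\eps)\ell}.
\]
Since $G_k(x_0)\to0$, we have $\ell\to\infty$. Take the tilt of
Lemma~\ref{lem:tilt}(c), $m=\lfloor(1-4\eps)k\rfloor+1$ and
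$\Lambda=e^{(1-2\eps)\ell}$. The two probabilities in \eqref{eq:plant} tend
to zero. Lemma~\ref{lem:tilt}(a) with $y=\beta(\eta+x)$ gives
$kq\le2(\ell+1/\beta)$. As $m\le k\le\mm$,
\[
\frac{m\Lambda}{Nq}\le2\eps^{-2}e^{-\eps\ell}\to0,\qquad
\frac{m^2\Lambda}{N}=mq\cdot\frac{m\Lambda}{Nq}
\le4\eps^{-2}(\ell+1/\beta)e^{-\eps\ell}\to0 .
\]
Lemma~\ref{lem:plant} gives $\EE T\ge(1-4\eps-o(1))\mm$.

Letting $\eps\to0$ completes the proof.
\end{IEEEproof}

\begin{remark}
Let $F$ and $\eta$ be fixed and let $u\to\infty$. If every $p_m$ is positive,
then $\mm\to\infty$, since $\Phi(p)\ge up$. Otherwise let $m_0$ be the last
index with $p_{m_0}>0$. Then $\mm=m_0$ eventually, and testing
$\lfloor u/m_0\rfloor$ disjoint schedules shows that $T=m_0$ with probability
tending to one. Thus $T/\mm\to1$ for every fixed $F$ of finite mean with
$p_1>0$.
\end{remark}

\begin{remark}\label{rem:local}
If $F$ is fixed with finite mean $\mu$, the Chernoff bound for nonnegative
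variables gives $G_k((1-\eps)\mu\mm)\le e^{-c\mm}$ for $k\sim\mm$, where $c>0$
depends on $F$ and $\eps$. If also $\mm/\log N\to\infty$, then $Nw\to0$ and
only Case~1 occurs. The threshold scheme is then asymptotically optimal, so
global channel knowledge does not improve even the leading constant.
\end{remark}

\subsection{The Hypothesis Cannot Be Omitted}

\begin{proposition}\label{prop:counter}
Consider a direct hop with $\beta=1$ and fixed $\eta$. There are distributions
$F_n$, all of mean $1$, for which $\mm\to\infty$ and $\liminf\EE T/\mm>1$.
There is also a fixed $F$ for which $\mm\to\infty$ and $\limsup\EE T/\mm>1$.
\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:counter}.
\end{IEEEproof}

In the first example, $T$ is the independence number of an
Erd\H{o}s--R\'enyi graph of bounded average degree. An exact formula for
arbitrary distributions would thus have to include the independence ratio of
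sparse random graphs as a special case.

\section{Sharp Bounds for Distributions With Finite Mean and Variance}
\label{sec:variance}

Fix $\beta,\eta,\mu,\sigma>0$. Let $\cF$ be the class of distributions on
$[0,\infty)$ with mean $\mu$ and variance at most $\sigma^2$. Put
$\kappa=\sigma^2/(\beta\mu)^2$, and let $m_*$ be the unique positive solution
of $m_*=\Phi(\min\{1,\kappa/m_*^2\})$.

\begin{theorem}\label{thm:variance}
As $u\to\infty$,
\[
\sup_{F\in\cF}\EE T\sim m_*=\Theta\bigl(\min\{u,N^{1/3}\}\bigr).
\]
Here $m_*\sim(\kappa N)^{1/3}$ if $v=o(u^2)$, and $m_*\sim u$ if $u^2=o(v)$.
The supremum is attained asymptotically by a two-point distribution and the
threshold scheme. For each fixed $F\in\cF$, $\EE T=o(N^{1/3})$.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:Phi}, $\Phi(p)$ is within a factor $2$ of $\min\{u,Np\}$. This
gives the order of $m_*$, and in particular $m_*\to\infty$. If $v=o(u^2)$ then
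$v/m_*^2\to0$, and if $u^2=o(v)$ then $v/m_*^2\to\infty$. The two asymptotic
formulas now follow from \eqref{eq:Phi}. Fix $\eps\in(0,1)$.

\emph{Upper bound:} As in \cite{CHSPS}, we use Maurer's inequality
\cite{Maurer}: for $F\in\cF$ and $x<k\mu$,
\[
G_k(x)\le\exp\Bigl(-\frac{(k\mu-x)^2}{2k(\mu^2+\sigma^2)}\Bigr).
\]
Take $m=\lceil(1+\eps)m_*\rceil$ and $x=(1+\eps/2)\mu m_*$. Together with
Chebyshev's inequality, this gives
\[
p_m\le q(x)+G_{m-1}(x)\le\frac{\sigma^2}{(\beta x-\mu)^2}+e^{-\Omega(m_*)}
\le\frac{\kappa}{m_*^2}
\]
for large $u$, uniformly over $\cF$. Hence $\Phi(p_m)\le m_*$ and $\mm\le m$.
Given any sequence of distributions in $\cF$, apply Theorem~\ref{thm:order} on
subsequences where $\mm$ is bounded, and Theorem~\ref{thm:exact} on those
where $\mm\to\infty$. In both cases $\EE T\le(1+\eps+o(1))m_*$.

\emph{Achievability:} Put $x=\mu m_*$ and $t=\beta(\eta+x)$, and let
\[
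\gamma=\begin{cases}
t&\text{with probability }q=\sigma^2/(\sigma^2+(t-\mu)^2),\\
\mu-\sigma^2/(t-\mu)&\text{with probability }1-q .
\end{cases}
\]
For large $u$, this variable is positive, with mean $\mu$ and variance
$\sigma^2$. We have $q(x)=q\sim\kappa/m_*^2$, so $\Phi(q)\sim m_*$ by
concavity. Take $y=(1-\eps)m_*$. Then $yq\to0$, and
$G_{\lfloor(1+\eps)y\rfloor}(x)\to1$ by Chebyshev's inequality. By
Lemma~\ref{lem:threshold}, the threshold scheme achieves
$(1-\eps-o(1))m_*$. Let $\eps\to0$ in both bounds.

\emph{Fixed distributions:} If $\EE\gamma^2<\infty$, then
$p_{k+1}\le\Pr[\gamma\ge\beta\mu k/2]+G_k(\mu k/2)=o(k^{-2})$. Since
$\mm\le Np_{\lceil\mm\rceil}$, we get $\mm^3=o(N)$.
Theorem~\ref{thm:order} gives $\EE T=o(N^{1/3})$.
\end{IEEEproof}

\begin{remark}\label{rem:relays}
Let there be $r$ relays per layer. The value of $T$ increases with each
dimension of a hop, and the extremal distribution depends only on $(u,v)$.
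The best throughput over $\cF$ therefore has order
\[
\min\{n,\,r,\,(nr)^{1/3}\}\quad\text{for two hops},\qquad
\min\{n,\,r^{2/3},\,(nr)^{1/3}\}\quad\text{for three or more hops}.
\]
If a fixed fraction of the relays must succeed, then $r=O((nr)^{1/3})$, so
$r=O(n^{1/2})$. This recovers the two-hop bound of \cite{CHSPS}. Without that
requirement, $r=n$ relays support $(1+o(1))(\kappa n^2)^{1/3}$ links, and
$r=n^2$ relays support linear throughput.
\end{remark}

We close with two families of fixed distributions. Throughout, $\beta$ and
$\eta$ are fixed and $u\to\infty$.

\begin{example}[Pareto-type fading]\label{ex:pareto}
Suppose $\Pr[\gamma\ge y]\sim cy^{-\nu}$. If $\nu>1$, the weak law and the
exponential bound on the lower tail of $S_m$ give
$p_m\sim c(\beta\mu m)^{-\nu}$. By Theorem~\ref{thm:exact},
\[
\EE T\sim\bigl(cN/(\beta\mu)^\nu\bigr)^{1/(\nu+1)}
\]
whenever the right side is $o(u)$. For $2<\nu<3$ and $r=n$, the two-hop
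throughput has order $n^{2/(\nu+1)}$. Thus a fixed distribution of finite
variance already exceeds $n^{1/2}$, and by Remark~\ref{rem:local} it does so
with the threshold scheme.

If $0<\nu<1$, truncation and Markov's inequality give
$\Pr[S_m\le Cm^{1/\nu}]\ge1/2$ for a suitable $C$. With
Remark~\ref{rem:universal}, this shows that $p_m=\Theta(1/m)$. By
Theorem~\ref{thm:order}, the throughput is $\Theta(\sqrt n)$ for one hop and
$\Theta(\min\{n,r\})$ with relays.
\end{example}

\begin{example}[Nakagami fading]
Let $F$ be a gamma distribution of shape $\nu$, and put
$Z=\gamma+S_{m-1}$. The ratio $\gamma/Z$ has the
$\mathrm{Beta}(\nu,\nu(m-1))$ distribution and is independent of $Z$. Success
means $\gamma/Z\ge\frac{\beta}{1+\beta}(1+\eta/Z)$, and $Z\to\infty$ in
probability. Hence $p_m=(1+\beta)^{-(\nu+o(1))m}$. By \eqref{eq:Phi} and
Theorem~\ref{thm:exact},
\[
\EE T\sim\min\Bigl\{u,\ \frac{\log N}{\nu\log(1+\beta)}\Bigr\}.
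\]
For a direct hop, this supplies the constant in the $\Theta(\log n)$ law of
\cite{SKAS2}.
\end{example}

\section{Concluding Remarks}\label{sec:conclusion}

The single-link success probabilities $p_m$ determine the order of the optimal
throughput for every fading distribution and every number of relays. They also
determine its leading constant when the interference obeys a law of large
numbers.

Two questions remain. We have not determined the leading constant when
\eqref{eq:LLN} fails, for example for Pareto gains of index less than one.
Also, the schedules obtained from Lemma~\ref{lem:plant} are only shown to
exist. It would be useful to know how much channel knowledge and computation
are needed to find them.

\appendices

\section{Proof of Lemma~\ref{lem:level}}\label{app:level}

Let $H=\sup_{0\le x<x_0}q(x)G_k(x)^\theta$. Since $q$ is the upper tail
function of $Y$, we have $\Pr[q(Y)\le z]\le z$ for $0\le z\le1$. On the event
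$Y<x_0$,
\[
G_k(Y)\le\min\bigl\{1,(H/q(Y))^{1/\theta}\bigr\}.
\]
The right side is a nonincreasing function of $q(Y)$. Therefore
\[
w\le\int_0^1\min\bigl\{1,(H/z)^{1/\theta}\bigr\}\,dz\le\frac{H}{1-\theta}.
\]
Choose $x$ with $q(x)G_k(x)^\theta\ge H/2$.

\section{Proof of Lemma~\ref{lem:tilt}}\label{app:tilt}

Let $\psi(s)=-k\log\EE e^{-s\gamma}$. This function is concave on
$[0,\infty)$ and smooth on $(0,\infty)$, and $\psi(0)=0$. The Chernoff bound
$G_k(x)\le e^{sx-\psi(s)}$ and concavity give
\begin{equation}\label{eq:psi}
\psi(s)\le\ell+sx,\qquad \psi'(s)\le\psi(s)/s\le x+\ell/s .
\end{equation}
For $s>0$, the function $f_s(y)=e^{\psi(s)/k-sy}$ is a tilt. It satisfies
\[
k\,\EE\xi=\psi'(s),\qquad k\,\EE\log f_s(\xi)=\psi(s)-s\psi'(s).
\]

\emph{Part (a):} Since $1-e^{-z}\ge\frac12\min\{z,1\}$ for $z\ge0$,
\[
\frac{k}{2y}\,\EE\min\{\gamma,y\}\le k\bigl(1-\EE e^{-\gamma/y}\bigr)
\le\psi(1/y)\le\ell+x/y .
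\]

If $x=0$, the tilt $f(y)=e^{\ell/k}\ind(y=0)$ satisfies (b) and (c). From now
on, let $x>0$.

\emph{Part (b):} If $\ell=0$, then $k\,\EE\gamma\le x$, and we take $f=1$.
Otherwise take $f_s$ with $s=\ell/x$ and use \eqref{eq:psi}.

\emph{Part (c):} Let $s$ be the smallest point of
$[\eps\ell/x,\ \ell/(\eps x)]$ at which $\psi'(s)\le(1+\eps)x$. It exists by
\eqref{eq:psi}. If $s$ is the left endpoint, then $\psi(s)\le(1+\eps)\ell$.
Otherwise $\psi'(s)=(1+\eps)x$, and \eqref{eq:psi} gives
$\psi(s)-s\psi'(s)\le\ell$. In both cases, with $f=f_s$,
\begin{equation}\label{eq:means}
j\,\EE\xi\le(1-3\eps)x,\qquad j\,\EE\log f(\xi)\le(1-3\eps)\ell .
\end{equation}

To bound the variance, put $A=\psi(s)/k$. If $A\le1$, the inequality
$z^2e^{-z}\le2(1-e^{-z})$ gives $\EE(s\xi)^2\le2(e^A-1)\le4A$. If $A>1$, the
bound $\Pr[s\xi>A+z]\le e^{-z}$ gives $\EE(s\xi)^2\le A^2+2A+2\le5A^2$. Since
$\psi(s)\le(1+1/\eps)\ell$ and $k,\ell\to\infty$,
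\[
\Var\Bigl(\sum_{i=1}^j\log f(\xi_i)\Bigr)=\Var\Bigl(s\sum_{i=1}^j\xi_i\Bigr)
\le5\bigl(\psi(s)+\psi(s)^2/k\bigr)=o(\ell^2).
\]
By \eqref{eq:means}, the first event in (c) requires $s\sum_i\xi_i$ to exceed
its mean by $3\eps sx\ge3\eps^2\ell$. The second requires
$\sum_i\log f(\xi_i)$ to exceed its mean by $\eps\ell$. Both probabilities
tend to zero by Chebyshev's inequality.

\section{Derivation of \eqref{eq:LLN2}}\label{app:LLN}

Let $\varphi(s)=\EE e^{-s\gamma/B}$. By \eqref{eq:LLN},
$\varphi(s)^{\lfloor\mm\rfloor}\to e^{-s}$ for each $s>0$. Hence
$\varphi(s)^j\to e^{-\lambda s}$ when $j/\mm\to\lambda$, and the first
assertion follows from the continuity theorem for Laplace transforms. We also
have $\mm(1-\varphi(s))\to s$. Thus
\[
(1-e^{-c})^2\,\mm\Pr[\gamma\ge cB]\le\mm\,\EE\bigl(1-e^{-\gamma/B}\bigr)^2
=2\mm(1-\varphi(1))-\mm(1-\varphi(2))\to0 .
\]

\section{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

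Write $q=q(x)$ and $\tau=y/\Phi(q)$. The nodes on the small side act
independently. The number $V$ of selected links is therefore binomial with
mean $y$, and $V/y\to1$ in probability.

In a relay hop, two selected links may share a node on the other side. Any
given link is selected with probability at most $\tau q$. Given that one link
is selected, the probability that another selected link shares its node is, by
\eqref{eq:Phi}, at most
\[
u\tau q\le y/v+yq .
\]
This tends to zero, since $y\le uvq\le v^2q$ implies $(y/v)^2\le yq$. Hence
the number $V'$ of selected links that share no node with another satisfies
$V'/y\to1$ in probability. In a direct hop, $V'=V$.

Condition on the set of selected links. The gains of the other
transmitter--receiver pairs that contain a selecting node are independent.
Each has distribution $F$, or $F$ conditioned to lie below $\beta(\eta+x)$, so
each is stochastically at most $\gamma$. The interference at any of the $V'$
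links is a sum of at most $V-1$ such gains. That link therefore succeeds with
conditional probability at least $G_{V-1}(x)$. The expected number of
successes among the $V'$ links is at least
$\EE[V'G_{V-1}(x)]=(1-o(1))y$.

\section{Proof of Proposition~\ref{prop:counter}}\label{app:counter}

Fix a small $d>0$. Put $q=\sqrt{d/(2n)}$ and $n'=nq$. Let $\gamma=1/q$ with
probability $q$, and $\gamma=0$ otherwise. For large $n$, a link succeeds
exactly when its own gain is nonzero and all interfering gains vanish. Thus
$p_m=q(1-q)^{m-1}$. It follows that $\mm\sim zn'$, where $z=e^{-dz/2}$, that
is,
\[
z=1-\tfrac12d+\tfrac38d^2+O(d^3).
\]
Form a graph on the links of nonzero gain, joining two links if either of
their two cross gains is nonzero. Then $T$ is the independence number of this
graph. Its number of vertices is binomial with mean $n'$, and its edges appear
independently with probability $2q-q^2\sim d/n'$. The expected numbers of
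components that are single vertices, single edges and three-vertex paths are
asymptotic to $n'e^{-d}$, $n'de^{-2d}/2$ and $n'd^2e^{-3d}/2$. Such components
contribute $1$, $1$ and $2$ to $T$. Therefore
\[
\liminf\frac{\EE T}{n'}\ge e^{-d}+\tfrac12de^{-2d}+d^2e^{-3d}
=1-\tfrac12d+\tfrac12d^2+O(d^3),
\]
which exceeds $z$ when $d$ is small.

For a fixed distribution, put $q_j=\sqrt{d/(2n_j)}$, where the integers
$n_1<n_2<\cdots$ grow so fast that $\sum_jq_j<1$, $q_{j-1}\ge n_j^{-1/8}$ and
$n_j^2\sum_{i>j}q_i\to0$. Let $H_0=0$ and $H_j=\eta+n_jH_{j-1}$. Give $H_j$
the mass $q_j$ for $j\ge1$, and put the remaining mass at $0$. The support is
unbounded, so $\mm\to\infty$.

Take $n=n_j$ and $n'=nq_j$. A link of gain at most $H_{j-1}$ succeeds only if
all its interfering gains are below $H_{j-1}$. For $m\ge n^{1/4}$ this gives
\[
p_m\le q_j(1-q_j)^{m-1}+(1-q_{j-1})^{m-1}+\sum_{i>j}q_i
=q_j(1-q_j)^{m-1}+o(1/n).
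\]
Hence $\mm\le(z+o(1))n'$. With probability tending to one, no gain exceeds
$H_j$. On that event, a link of gain $H_j$ succeeds whenever none of its
interfering gains equals $H_j$. Then $T$ is at least the independence number of
the graph above, with $H_j$ in the role of the nonzero value. The same lower
bound on $\EE T/n'$ follows.

\begin{thebibliography}{99}

\bibitem{GHH} R.~Gowaikar, B.~Hochwald, and B.~Hassibi, ``Communication over
a wireless network with random connections,'' \emph{IEEE Trans. Inf. Theory},
vol.~52, no.~7, 2006.

\bibitem{GK} P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,''
\emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.

\bibitem{EMK} M.~Ebrahimi, M.~A. Maddah-Ali, and A.~K. Khandani, ``Throughput
scaling laws for wireless networks with fading channels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~53, 2007; arXiv:0707.1912.

\bibitem{CHSP} S.~Cui, A.~M. Haimovich, O.~Somekh, and H.~V. Poor,
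``Opportunistic relaying in wireless networks,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, 2009; arXiv:0712.1169.

\bibitem{CHSPS} S.~Cui, A.~M. Haimovich, O.~Somekh, H.~V. Poor, and
S.~Shamai (Shitz), ``Throughput scaling of wireless networks with random
connections,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010;
arXiv:0809.4019.

\bibitem{SKAS1} S.~P. Shariatpanahi, B.~H. Khalaj, K.~Alishahi, and
H.~Shah-Mansouri, ``One-hop throughput of wireless networks with random
connections,'' arXiv:1111.1827, 2011.

\bibitem{SKAS2} S.~P. Shariatpanahi, B.~H. Khalaj, K.~Alishahi, and
H.~Shah-Mansouri, ``Throughput of large one-hop ad hoc wireless networks with
general fading,'' \emph{IEEE Trans. Veh. Technol.}, 2015; arXiv:1306.5291.

\bibitem{HT} M.~M. Halld\'orsson and T.~Tonoyan, ``Wireless link capacity
under shadowing and fading,'' arXiv:1706.05269, 2017.

\bibitem{EK} M.~Ebrahimi and A.~K. Khandani, ``Rate-constrained wireless
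networks with fading channels: Interference-limited and noise-limited
regimes,'' arXiv:0710.5194, 2007.

\bibitem{Frieze} A.~M. Frieze, ``On the independence number of random
graphs,'' \emph{Discrete Math.}, vol.~81, pp.~171--175, 1990.

\bibitem{CDKS} O.~Cooley, N.~Dragani\'c, M.~Kang, and B.~Sudakov, ``Large
induced matchings in random graphs,'' arXiv:2004.03359, 2020.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, ``A sharp
concentration inequality with applications,'' \emph{Random Structures
Algorithms}, vol.~16, pp.~277--292, 2000.

\bibitem{Harris} T.~E. Harris, ``A lower bound for the critical probability
in a certain percolation process,'' \emph{Proc. Cambridge Philos. Soc.},
vol.~56, pp.~13--20, 1960.

\bibitem{Finner} H.~Finner, ``A generalization of H\"older's inequality and
some probability inequalities,'' \emph{Ann. Probab.}, vol.~20,
pp.~1893--1901, 1992.

\bibitem{Maurer} A.~Maurer, ``A bound on the deviation probability for sums
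of non-negative random variables,'' \emph{J. Inequal. Pure Appl. Math.},
vol.~4, no.~1, 2003.

\end{thebibliography}

\end{document}
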